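\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hdisc}{\operatorname{Hdisc}}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{The discrepancy of subgaussian classes without partial coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60G15, 60D05}
\keywords{Discrepancy, generic chaining, self-balancing walk}

\begin{document}

\begin{abstract}
We give a short proof of Mendelson's theorem that a typical $k$-dimensional
coordinate projection of a subgaussian, pregaussian class has hereditary
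discrepancy $o(\sqrt k)$, and of its quantitative form. All the signs are
chosen by a single random walk, which nearly cancels the functions in a finite
net and remains subgaussian in every other direction. Ordinary chaining does
the rest. The entropy method, the decomposition of the class and the iteration
in the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a class of functions on a probability space $(\Omega,\mu)$ and let
$\sigma=(X_1,\ldots,X_k)$ be an independent sample with law $\mu^k$. Much of
the behavior of the empirical process indexed by $F$ is encoded in the random
sets
\[
P_I^\sigma F=\{(f(X_i))_{i\in I}: f\in F\},\qquad I\subset\{1,\ldots,k\},
\]
and in their widths in the directions of sign vectors. We write $P_\sigma F$
when $I$ contains all the coordinates. For independent signs the natural scale
of $\sup_{f\in F}|\sum_{i=1}^k\eps_if(X_i)|$ is $\sqrt k$. Discrepancy measures
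how much is gained by choosing the signs after seeing the sample.

\begin{Definition}
For $T\subset\R^k$, let $P_IT$ be its projection on the coordinates in $I$, and
put
\[
\disc(T)=\min_{\eps\in\{-1,1\}^k}\,\sup_{t\in T}\Bigl|\sum_{i=1}^k\eps_it_i\Bigr|,
\qquad
\Hdisc(T)=\max_{I\subset\{1,\ldots,k\}}\disc(P_IT).
\]
\end{Definition}

The main result of Mendelson \cite{Men} is that the gain is unbounded when the
canonical Gaussian process indexed by $F$ is continuous. The terms in its
statement are defined in Section~\ref{sec:pre}.

\begin{Main}[Mendelson]\label{thm:A}
If $F\subset L_2(\mu)$ is an $L$-subgaussian, pregaussian class of mean zero
functions, then $\Hdisc(P_\sigma F)/\sqrt k\to0$ in probability.
\end{Main}

The proof in \cite{Men} has three parts. The entropy method is combined with
generic chaining to color a proportion of the coordinates. A decomposition
theorem splits each coordinate projection into a subset of a weak $\ell_2$ ball
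and a set on which distances shrink. These two steps are then repeated on the
uncolored coordinates, with a new decomposition in each round, and the errors
are summed over rounds and scales.

Our aim is to replace all three parts by one application of two elementary
lemmas. We obtain the following estimate in terms of Talagrand's $\gamma_{2,s}$
functionals. Here and below,
\[
N_s=2^{2^s},\qquad R=\sup_{f\in F}\|f\|_{L_2}.
\]

\begin{Main}\label{thm:B}
Let $F$ be an $L$-subgaussian class, $k\ge1$ and $0<\delta<1$. With probability
at least $1-\delta$, for every integer $s\ge0$ and every
$I\subset\{1,\ldots,k\}$ of cardinality $n\ge1$,
\[
\disc(P_I^\sigma F)\le 50L\sqrt{\log(e/\delta)}\,
\Bigl(\gamma_{2,s}(F)\sqrt{n\log(ek/n)}+R\,2^s\sqrt{N_s}\,\log(ek)\Bigr).
\]
\end{Main}

Theorem~\ref{thm:A} follows by letting first $k$ and then $s$ tend to infinity.
Letting $s$ depend on $n$ recovers the quantitative form of the result,
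\cite[Theorem 5.1]{Men}, which for $0<\rho<1/2$ reads
\begin{equation}\label{eq:rate}
\disc(P_I^\sigma F)\le c_1\Bigl(\gamma_{2,s(n)}(F)\sqrt{n\log(ek/n)}
+D\,n^\rho\log k\Bigr).
\end{equation}
The printed statement of \eqref{eq:rate} needs two corrections, neither of
which affects Theorem~\ref{thm:A}. First, its index is given as
$s(n)=\log_2\log_2(c_2n)$, whereas its proof ends with a smaller index $\ell_1$
that satisfies $N_{\ell_1}\le cn^{\rho/2}$. We show in Section~\ref{sec:sharp}
that \eqref{eq:rate} is false with the printed index, and we prove it with
$s(n)=\lfloor\log_2\log_2(cn^\rho)\rfloor\ge\ell_1$. Second, $D$ is given as
the diameter of $F$, which fails when $F$ consists of one nonzero function. We
use $R$ instead, and $R\le D$ whenever $0\in F$.

Let us describe the two ingredients. Write each $f\in F$ as a point of a net of
size $N_s$ plus the links of a chain. Independent signs already keep the links
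at the level $\gamma_{2,s}(F)$, so only the net requires cancellation. The
first ingredient is a random choice of signs that supplies this cancellation
and keeps the tail estimate of independent signs. It colors every coordinate,
so there is nothing to iterate. The second ingredient is a union bound for the
norm of a single function on all subsets of the sample. This bound deteriorates
for links far down the chain, but there the Cauchy--Schwarz inequality improves
on the tail estimate and makes up the loss. This is why no decomposition of $F$
is required.

Several of these ideas come from earlier work. The signs are those of the
self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}. Dwivedi and Mackey
\cite{DM} analyzed that walk by induction on the Laplace transform, and
rounding to an infinite alphabet of which only two letters are likely to be
used appears in Zhang and Saab \cite{ZS}. Harshaw, S\"avje, Spielman and Zhang
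\cite{HSSZ} controlled the signs together with the signed sum by appending
coordinate vectors to the input, and Arbour, Dimmery, Mai and Rao \cite{ADMR}
did the same for the self-balancing walk. By that device our
Lemma~\ref{lem:signs} also follows, without its logarithm, from the deeper
balancing theorems of \cite{BDGL,HSSZ,AA,GSZ}. We use none of these, since the
logarithm is harmless here and allows a direct proof of a few lines. Treating a
few functions separately from the rest goes back to Beck's partial coloring
lemma (see \cite{Mat}), and Luo and Xu \cite{LX} combine truncation with vector
balancing for fractional Brownian motion. Finally, Lemma~\ref{lem:sample} is a
version of \cite[Lemma 4.1]{Men} with an additive deviation parameter. Our
contribution is the short argument showing that these two lemmas suffice.

Section~\ref{sec:pre} collects definitions and classical facts. The two lemmas
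are proved in Sections~\ref{sec:signs} and~\ref{sec:sample}, and both theorems
in Section~\ref{sec:main}. Section~\ref{sec:sharp}, which the proofs do not
use, shows that the factor $\sqrt{N_s}$ in Theorem~\ref{thm:B} is necessary.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm and for cardinality. With $k$ and
$\sigma$ fixed, put
\[
\|h\|_{\ell_2^I}=\Bigl(\sum_{i\in I}h^2(X_i)\Bigr)^{1/2},\qquad
\Lambda(n)=n\log(ek/n).
\]
For $1\le n\le k$ one has $n\le\Lambda(n)\le k$ and
$\binom kn\le e^{\Lambda(n)}$. We make the usual measurability assumption that
suprema over $F$ are determined by a countable subclass, and accordingly treat
$F$ as countable.

\subsection{Subgaussian variables}
Let $\|h\|_{\psi_2}=\inf\{c>0:\E\exp(h^2/c^2)\le2\}$.

\begin{Definition}
A class $F$ is \emph{$L$-subgaussian} if $\|h\|_{\psi_2}\le L\|h\|_{L_2}$
whenever $h$ is an element of $F$ or a difference of two elements of $F$.
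\end{Definition}

Hoeffding's lemma \cite{Hoe} states that if $Z$ takes values in an interval of
length $2$, then
\begin{equation}\label{eq:hoeffding}
\E e^{\theta Z}\le\exp(\theta\,\E Z+\theta^2/2)\qquad(\theta\in\R).
\end{equation}
Also, if $b\ge0$ and $\E e^{\lambda Z}\le e^{\lambda^2b^2}$ for all
$\lambda\in\R$, then Markov's inequality gives
\begin{equation}\label{eq:chernoff}
\Pr(|Z|>yb)\le2e^{-y^2/4}\qquad(y>0).
\end{equation}

\subsection{The $\gamma_{2,s}$ functionals}
A sequence $(F_j)_{j\ge0}$ of nonempty subsets of $F$ is \emph{admissible} if
$|F_0|=1$ and $|F_j|\le N_j$. With $d$ the $L_2(\mu)$ distance, set
\[
\gamma_{2,s}(F)=\inf_{(F_j)}\,\sup_{f\in F}\,\sum_{j\ge s}2^{j/2}d(f,F_j),
\]
where the infimum runs over admissible sequences. If $\gamma_{2,s}(F)=0$, then
$F$ has at most $N_s$ elements as a subset of $L_2$, and the infimum is
attained.

Let $(G_f)_{f\in F}$ be the centered Gaussian process with
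$\E G_fG_g=\langle f,g\rangle_{L_2}$. The class is \emph{pregaussian} if this
process has a version with bounded, uniformly continuous paths. As in
\cite{Men}, this hypothesis is used only through the classical consequence
\begin{equation}\label{eq:pregaussian}
R<\infty\qquad\text{and}\qquad\lim_{s\to\infty}\gamma_{2,s}(F)=0.
\end{equation}
We recall how \eqref{eq:pregaussian} follows from Talagrand's majorizing
measures theorem \cite{Tal87,Tal}, which says that
$\gamma_{2,0}(A)\le c_0\,\E\sup_{f\in A}G_f$ for every $A\subset F$, with $c_0$
an absolute constant. A pregaussian class is totally bounded, so $R<\infty$,
and $\phi(\eta)=\E\sup_{d(f,g)\le\eta}|G_f-G_g|$ tends to $0$ with $\eta$ (see
\cite{LT}). Partition $F$ into sets $A_1,\ldots,A_m$ of diameter at most
$\eta$, take an admissible sequence $(A_{l,j})_j$ of each $A_l$, and let $s$
satisfy $N_{s-1}\ge m$. For $j\ge s$ the set $F_j=\bigcup_lA_{l,j-1}$ has at
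most $N_j$ elements. Hence
$\gamma_{2,s}(F)\le\sqrt2\max_l\gamma_{2,0}(A_l)\le\sqrt2\,c_0\phi(\eta)$.

\section{Balancing vectors with subgaussian signs}\label{sec:signs}

Part (a) of the next lemma is, up to constants, the tail estimate for
independent signs. Part (b) says that for $n$ vectors prescribed in advance,
the same signs replace the usual factor $\sqrt n$ by $\sqrt{\log(4n)}$.

\begin{Lemma}\label{lem:signs}
Let $M>0$ and let $a_1,\ldots,a_n\in\R^p$ satisfy $|a_i|\le M$. There is a
random vector $\eps\in\{-1,1\}^n$ such that for every $y>0$:
\begin{enumerate}
\item[(a)] for every $t\in\R^n$,
$\ \Pr\bigl(|\sum_i\eps_it_i|>y|t|\bigr)\le4e^{-y^2/4}$;
\item[(b)] for every unit vector $u\in\R^p$,
$\ \Pr\bigl(|\sum_i\eps_i\langle a_i,u\rangle|>2yM\sqrt{\log(4n)}\bigr)
\le4e^{-y^2/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $v_i=a_i/(2M\sqrt{\log(4n)})$, so that $|v_i|^2\le1/(4\log(4n))\le1/2$. We
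choose odd integers $x_1,\ldots,x_n$ in turn, and write
$w_m=\sum_{i\le m}x_iv_i$, with $w_0=0$. Given $x_1,\ldots,x_{m-1}$, round the
number
\[
b_m=-\langle w_{m-1},v_m\rangle
\]
at random to one of the two consecutive odd integers that enclose it, so that
the result $x_m$ has conditional mean $b_m$. Note that $x_m\in\{-1,1\}$ if
$|b_m|\le1$.

We claim that for $0\le m\le n$, $u\in\R^p$ and $t\in\R^n$,
\begin{equation}\label{eq:laplace}
\E\exp\Bigl(\langle w_m,u\rangle+\sum_{i\le m}t_ix_i\Bigr)
\le\exp\Bigl(|u|^2+\sum_{i\le m}t_i^2\Bigr).
\end{equation}
This is clear for $m=0$. For $m\ge1$, the coefficient of $x_m$ in the exponent
is $\theta=\langle v_m,u\rangle+t_m$. Integrate $x_m$ using
\eqref{eq:hoeffding}, and apply the induction hypothesis to the nonrandom
vector $u-\theta v_m$. The left-hand side of \eqref{eq:laplace} is then at most
\[
e^{\theta^2/2}\,\E\exp\Bigl(\langle w_{m-1},u-\theta v_m\rangle
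+\sum_{i<m}t_ix_i\Bigr)
\le\exp\Bigl(\frac{\theta^2}2+|u-\theta v_m|^2+\sum_{i<m}t_i^2\Bigr).
\]
The claim follows because $|v_m|^2\le1/2$, and so
\[
\frac{\theta^2}2+|u-\theta v_m|^2
\le|u|^2-2\theta\langle v_m,u\rangle+\theta^2
=|u|^2+t_m^2-\langle v_m,u\rangle^2 .
\]

Taking $u=0$ or $t=0$ in \eqref{eq:laplace} and applying \eqref{eq:chernoff},
we get
\begin{equation}\label{eq:tails}
\Pr(|\langle x,t\rangle|>y|t|)\le2e^{-y^2/4},\qquad
\Pr(|\langle w_m,u\rangle|>y|u|)\le2e^{-y^2/4}.
\end{equation}
The second estimate, for $w_{m-1}$, $u=v_m$ and $y=2\sqrt{\log(4n)}$, gives
$\Pr(|b_m|>1)\le1/(2n)$. Thus $x\in\{-1,1\}^n$ with probability at least $1/2$.
Let $\eps$ be $x$ conditioned on this event. Conditioning at most doubles the
probabilities in \eqref{eq:tails}, which proves (a) and (b).
\end{proof}

\section{Coordinate projections of a single function}\label{sec:sample}

The only information we need on the sample is the following estimate. Since
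the deviation parameter $y$ enters additively, it can be applied to all the
links of a chain at once.

\begin{Lemma}\label{lem:sample}
If $\|h\|_{\psi_2}<\infty$ and $y>0$, then with probability at least
$1-e^{-y}$, every nonempty $I\subset\{1,\ldots,k\}$ satisfies
\[
\|h\|_{\ell_2^I}^2\le\|h\|_{\psi_2}^2\bigl(3\Lambda(|I|)+y\bigr).
\]
\end{Lemma}

\begin{proof}
We may assume that $\|h\|_{\psi_2}=1$. If $|I|=n$, then
$\E\exp(\|h\|_{\ell_2^I}^2)\le2^n$ by independence. By Markov's inequality, the
probability that some $I$ violates the estimate is at most
\[
\sum_{n=1}^k\binom kn2^ne^{-3\Lambda(n)-y}
\le e^{-y}\sum_{n\ge1}(2/e^2)^n<e^{-y}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:main}

We first fix a good sample, then choose the signs, and finally sum along the
chains.

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to prove the estimate for a fixed $s$ with failure probability at
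most $\delta5^{-s}/4$, since these numbers sum to less than $\delta$. We may
assume that $0<R<\infty$ and $\gamma_{2,s}(F)<\infty$.

Take an admissible sequence $(F_j)$ that is optimal for $\gamma_{2,s}(F)$ up to
a factor of $2$. Let $\pi_jf$ be a nearest point to $f$ in $F_j$, and put
$\Delta_jf=\pi_jf-\pi_{j-1}f$. For every $f\in F$,
\begin{equation}\label{eq:chain}
f=\pi_sf+\sum_{j>s}\Delta_jf,\qquad
\sum_{j>s}2^{j/2}\|\Delta_jf\|_{L_2}
\le2(1+\sqrt2)\gamma_{2,s}(F)\le5\gamma_{2,s}(F).
\end{equation}
The expansion holds almost everywhere, because
$\sum_j\|f-\pi_jf\|_{L_2}<\infty$. Almost surely, then, it holds for all
$f\in F$ at all the sample points. Let $H_s=F_s$, and let
$H_j=\{\Delta_jf:f\in F\}$ for $j>s$. In both cases $|H_j|\le N_j^2=4^{2^j}$.

\smallskip\noindent\emph{The sample.}
Apply Lemma~\ref{lem:sample} to each $h\in H_j$, $j\ge s$, with
$y=3\cdot2^j+\log(1/\delta)$. The total failure probability is at most
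\[
\delta\sum_{j\ge s}(4/e^3)^{2^j}\le\delta\sum_{j\ge s}5^{-j-1}=\delta5^{-s}/4 .
\]
Outside this event, with $K=L\sqrt{3\log(e/\delta)}$,
\begin{equation}\label{eq:good}
\|h\|_{\ell_2^I}^2\le K^2\|h\|_{L_2}^2\bigl(\Lambda(|I|)+2^j\bigr)
\qquad\text{for all } j\ge s,\ h\in H_j,\ I\neq\emptyset .
\end{equation}
Fix such a sample. When $I$ is a singleton, \eqref{eq:good} shows that each
$g\in F_s$ satisfies $g^2(X_i)\le2^{s+1}K^2R^2\log(ek)$. Hence the vectors
$a_i=(g(X_i))_{g\in F_s}$ have Euclidean norm at most
\[
M=KR\sqrt{2^{s+1}N_s\log(ek)}.
\]

\smallskip\noindent\emph{The signs.}
Fix $I$ of cardinality $n\ge1$. Let $(\eps_i)_{i\in I}$ be given by
Lemma~\ref{lem:signs} for the vectors $(a_i)_{i\in I}$, and write
$S(h)=\sum_{i\in I}\eps_ih(X_i)$. For each $j\ge s$ take $y=4\cdot2^{j/2}$. If
$j=s$, apply part (b) to each coordinate vector of $\R^{F_s}$. If $j>s$, apply
part (a) to $t=(h(X_i))_{i\in I}$ for each $h\in H_j$. The total failure
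probability is at most $4\sum_{j\ge0}(4/e^4)^{2^j}\le1/3$. Since
$\log(4n)\le2\log(ek)$, there are therefore signs for which
\begin{align}
|S(g)|&\le8\cdot2^{s/2}M\sqrt{\log(4n)}\le16KR\,2^s\sqrt{N_s}\log(ek)
&&(g\in F_s),\label{eq:net}\\
|S(h)|&\le4\cdot2^{j/2}\|h\|_{\ell_2^I}
&&(h\in H_j,\ j>s).\label{eq:links}
\end{align}

\smallskip\noindent\emph{The sum.}
Let $h\in H_j$ with $j>s$. Besides \eqref{eq:links}, we have
$|S(h)|\le\sqrt n\,\|h\|_{\ell_2^I}$ by the Cauchy--Schwarz inequality. Using
the smaller of the two bounds, then \eqref{eq:good} and $n\le\Lambda(n)$,
\[
|S(h)|^2\le16K^2\|h\|_{L_2}^2\min\{2^j,n\}\bigl(\Lambda(n)+2^j\bigr)
\le32K^2\|h\|_{L_2}^2\,2^j\Lambda(n).
\]
By \eqref{eq:chain} and \eqref{eq:net}, every $f\in F$ satisfies
\[
|S(f)|\le|S(\pi_sf)|+\sum_{j>s}|S(\Delta_jf)|
\le16KR\,2^s\sqrt{N_s}\log(ek)+20\sqrt2\,K\gamma_{2,s}(F)\sqrt{\Lambda(n)}.
\]
Since $16\sqrt3<20\sqrt6<50$, the theorem follows.
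\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\Lambda(n)\le k$, Theorem~\ref{thm:B} shows that with probability at
least $1-\delta$, for every $s$,
\[
\frac{\Hdisc(P_\sigma F)}{\sqrt k}\le50L\sqrt{\log(e/\delta)}\,
\Bigl(\gamma_{2,s}(F)+R\,2^s\sqrt{N_s}\,\frac{\log(ek)}{\sqrt k}\Bigr).
\]
By \eqref{eq:pregaussian} the first term is as small as we wish for a suitable
fixed $s$, and the second then tends to $0$ as $k\to\infty$.
\end{proof}

We also obtain the rates in \cite[Theorem 5.1 and Corollary 5.2]{Men}, in the
corrected form described in the Introduction.

\begin{Corollary}
Let $F$ be $L$-subgaussian, $0<\delta<1$, $0<\rho<1/2$ and $c\ge2$. Set
$s(n)=\lfloor\log_2\log_2(cn^\rho)\rfloor$. There is $C=C(L,\delta,\rho,c)$
such that for every $k$, with probability at least $1-\delta$, every
$I\subset\{1,\ldots,k\}$ of cardinality $n\ge1$ satisfies
\[
\disc(P_I^\sigma F)\le C\Bigl(\gamma_{2,s(n)}(F)\sqrt{n\log(ek/n)}
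+Rn^\rho\log(ek)\Bigr),
\]
and moreover
$\disc(P_\sigma F)\le C\bigl(\gamma_{2,s(k)}(F)\sqrt k+Rk^\rho\bigr)$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:B} with $s=s(n)$. Then
$2^s\sqrt{N_s}\le\sqrt c\,n^{\rho/2}\log_2(cn^\rho)$. The spare factor
$n^{\rho/2}$ absorbs this logarithm and, when $n=k$, also $\log(ek)$.
\end{proof}

\section{Sharpness of the additive term}\label{sec:sharp}

The second term in Theorem~\ref{thm:B} is forced by parity. Fix $s$, put
$r=2^s$ and $N=N_s=2^r$, and let $\mu$ be the uniform measure on
$\Omega=\{-1,1\}^r$. Let $F$ consist of $0$ and the $N-1$ nonconstant Walsh
functions $\chi_A(\omega)=\prod_{l\in A}\omega_l$. These functions have mean
zero and $R=1$. Every nonzero difference of two of them is bounded by $2$ and
has $L_2$ norm at least $1$, so $F$ is $3$-subgaussian. Since $|F|=N_s$, we
have $\gamma_{2,j}(F)=0$ for all $j\ge s$.

\begin{Lemma}\label{lem:walsh}
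Let $m$ be odd and $k=mN^2$. With probability at least $1-mNe^{-N}$, there is
$I\subset\{1,\ldots,k\}$ of cardinality $mN/2$ for which
$\disc(P_I^\sigma F)\ge\sqrt N/2$.
\end{Lemma}

\begin{proof}
Split the sample into $m$ blocks of length $N^2$. With the stated probability
every point of $\Omega$ occurs in every block. Choose half of the points of
$\Omega$, and let $I$ consist of $m$ occurrences of each. Given signs, put
$z(\omega)=\sum_{i\in I:X_i=\omega}\eps_i$. This vector is odd on the chosen
points and vanishes elsewhere, so $|z|^2\ge N/2$ and
$(\sum_\omega z(\omega))^2\le N|z|^2/2$. By Parseval's identity,
\[
\sum_{A\ne\emptyset}\Bigl(\sum_{i\in I}\eps_i\chi_A(X_i)\Bigr)^2
=N|z|^2-\Bigl(\sum_\omega z(\omega)\Bigr)^2\ge\frac{N^2}4 .
\]
One of the $N-1$ terms on the left is therefore at least $N/4$.
\end{proof}

Thus the second term in Theorem~\ref{thm:B} is optimal up to logarithmic
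factors. The same example rules out the index $s(n)=\log_2\log_2(c_2n)$ in
\eqref{eq:rate}, for every $c_2>0$ and $\rho<1/2$. Indeed, fix an odd
$m\ge2/c_2$ and let $s\to\infty$. For $n=mN/2$ that index is at least $s$, so
the first term in \eqref{eq:rate} vanishes and the second is $O(N^\rho\log N)$.
By Lemma~\ref{lem:walsh}, with probability tending to $1$ some set of $n$
coordinates has discrepancy at least $\sqrt N/2$.

\end{document}
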